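\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\oh}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}

\title[The theta map via the Hitchin fibration]{The theta map of moduli spaces of vector bundles via the Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

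\begin{abstract}
Let $C$ be a smooth projective curve of genus $g\geq 2$ and let $SU_C(r,L)$ be the moduli space of stable bundles of rank $r$ and determinant $L$, with $\deg L$ prime to $r$. We show that the ample generator of its Picard group defines an embedding outside an explicit closed subset of codimension at least $(r-1)(g-1)$, which contains no very stable bundle. On this open set, the result extends the Desale--Ramanan embedding to every curve and every rank. The proof uses the Hitchin map to establish an analogue of Riemann's description of the theta divisor, and then recovers a bundle from one conormal vector of its theta divisor.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a curve of genus two. The moduli space of stable rank two bundles on $C$ with fixed determinant of odd degree is an intersection of two quadrics in $\mathbb{P}^5$ \cite{New68}. If $C$ is hyperelliptic of genus $g$, Desale and Ramanan \cite{DR76} identify the same moduli space with the variety of $(g-2)$-planes on an intersection of two quadrics in $\mathbb{P}^{2g+1}$. Li and Zhang \cite{LZ24} obtain this isomorphism by projecting to the Kuznetsov component. In these models the Pl\"ucker line bundle is the ample generator $\Theta$ of the Picard group, so $\Theta$ is very ample.

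Now let $C$ be any curve of genus $g\geq2$, and let $M=SU_C(r,L)$ be the moduli space of semistable bundles of rank $r\geq 2$ and determinant $L$ of degree $d$. There is no pencil of quadrics in general, but we still have $\mathrm{Pic}(M)=\mathbb{Z}\Theta$ by \cite{DN89}. The natural replacement for the Desale--Ramanan model is the \emph{theta map}
$$M\dashrightarrow \mathbb{P}(H^0(M,\Theta)^\vee).$$
Understanding this map is an old problem, see the survey \cite{Bea95}. For coprime $r$ and $d$ one may hope that it is always an embedding.

Brivio and Verra proved this in rank two \cite{BV99}. They also treated $d=1$ in higher rank \cite{BV02}, where their statement is that the map is a morphism of degree one onto its image. For arbitrary $(r,d)$, the effective results in the literature concern powers of $\Theta$ that grow with the rank. The bounds of Popa--Roth \cite{PR03} for global generation and of Esteves--Popa \cite{EP04} for very ampleness are quadratic in $r$. It was recently shown in \cite{Lin} that $\Theta^{m}$ is globally generated if $m\geq 2$ and $r\leq 2m+1$. Our aim is an embedding theorem for the first power, in all coprime ranks and degrees.

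The tool is the Hitchin map on $T^*M$ \cite{Hit87}, which in genus two and rank two is the Lagrangian fibration on the cotangent bundle of the intersection of two quadrics \cite{BEHLV24}. It turns out that the theta map is an embedding at $E$ as soon as the Hitchin map is not too degenerate on $T^*_EM$.

\subsection{Main Results}
For a stable bundle $E$, let $\nu(E)$ be the dimension of the cone of nilpotent Higgs fields $E\to E\otimes K$. Thus $E$ is \emph{very stable} if and only if $\nu(E)=0$. Put
$$M^\circ:=\{E\in M \text{ stable}\ :\ \nu(E)<(r-1)(g-1)\}.$$

\begin{theorem}[Lemma \ref{codim}, Propositions \ref{immersion} and \ref{fibre}]\label{main1}
Let $n=\gcd(r,d)$, and let $\tau$ be the rational map on $M$ defined by $|\Theta^{n}|$.\\
$(1)$ The set $M^\circ$ is open. Its complement in the stable locus has codimension at least $(r-1)(g-1)$.\\
$(2)$ The map $\tau$ is defined on $M^\circ$, and it maps $M^\circ$ isomorphically onto an open subset of the closure of its image.\\
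$(3)$ If $E\in M^\circ$, and $\tau$ is defined at $E'\in M$ with $\tau(E')=\tau(E)$, then $E'=E$.

In particular, if $r$ and $d$ are coprime, then $|\Theta|$ embeds the complement of a closed subset of $M$ of codimension at least $(r-1)(g-1)$, and this complement contains all very stable bundles.
\end{theorem}

This falls short of the very ampleness of $\Theta$. We do not decide whether $|\Theta|$ has base points, or separates points, on $M\setminus M^\circ$.

Set $N=r(g-1)$. A bundle $F$ of rank $r$ and degree $d-N$ satisfies $\chi(F,E)=0$, so $E$ defines a Brill--Noether locus
$$\Theta_E=\{F:\Hom(F,E)\neq0\}.$$
In rank one, Riemann's theorem says that $\Theta_E$ is the birational image of $\mathrm{Sym}^{g-1}C$. Theorem \ref{main1} rests on the following version in higher rank, where $\Quot_N(E)$ parametrizes subsheaves of $E$ of colength $N$.

\begin{theorem}[Proposition \ref{key} and Corollary \ref{riemann}]\label{main2}
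Let $r$ and $d$ be coprime and let $E\in M^\circ$.\\
$(1)$ The locus $\Theta_E\subset U_C(r,d-N)$ is a reduced irreducible divisor, and the Abel map
$$\Quot_N(E)\dashrightarrow\Theta_E,\qquad (F\subset E)\mapsto F,$$
is birational.\\
$(2)$ For general $F\in\Theta_E$, the spaces $\Hom(F,E)$ and $\Hom(E,F\otimes K)$ are spanned by injective maps $\varphi$ and $\psi$. The Higgs field $\psi\varphi$ spans the conormal line of $\Theta_E$ at $F$. As $F$ varies, the Higgs fields $\varphi\psi$ fill a dense subset of $H^0(\End E\otimes K)$.
\end{theorem}

Some hypothesis on $E$ is needed here: Example \ref{example} shows that $(1)$ can fail in codimension at most $2N+2$.

The idea of describing $\Theta_E$ by elementary transformations of $E$ goes back to Brivio and Verra \cite{BV99,BV02}, and the use of conormal vectors is modelled on the Gauss map of the theta divisor of a Jacobian. We use no result of those two papers. The steps added here are the dimension estimate through the Hitchin map, and a reconstruction of $E$ that also applies to limits of theta divisors.

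\subsection{Organization of the article}
In Section \ref{sec2} we bound the loci of Higgs fields of small rank and prove Theorem \ref{main2}. In Section \ref{sec3} we study the differential and the fibres of the theta map and prove Theorem \ref{main1}. In Section \ref{sec4} we explain what changes outside $M^\circ$.

\medskip
\textbf{Notations}: We work over $\mathbb{C}$. The curve $C$ is smooth, projective and connected of genus $g\geq 2$, with canonical bundle $K$. We fix $r\geq2$ and $L$ of degree $d$, and keep the symbols $M$, $M^\circ$, $n$ and $N$ introduced above. The degree $d$ is arbitrary unless stated otherwise. We write $U_C(r,e)$ for the moduli space of semistable bundles of rank $r$ and degree $e$. The rank of a map of bundles means its generic rank. We omit $\otimes\,\mathrm{id}_K$ when composing maps. For a stable bundle $E$ of rank $r$ we put $H_E:=H^0(\End E\otimes K)$, a vector space of dimension $r^2(g-1)+1=rN+1$.

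\section{Higgs fields and elementary transformations}\label{sec2}
In this section we describe the theta divisor of a bundle $E\in M^\circ$ in terms of its subsheaves of colength $N$.

\subsection{Higgs fields of small rank}
Recall that the Hitchin map
$$(a_1,\dots,a_r):H_E\to\bigoplus_{j=1}^rH^0(K^j)$$
sends a Higgs field to the coefficients of its characteristic polynomial. Its zero fibre is the cone of nilpotent Higgs fields, of dimension $\nu(E)$.

\begin{lemma}\label{codim}
The set $M^\circ$ is open, and its complement in the stable locus of $M$ has codimension at least $(r-1)(g-1)$.
\end{lemma}
\begin{proof}
Let $U\subset U_C(r,d)$ be the stable locus. The nilpotent Higgs fields form a closed cone in $T^*U$, so $\nu$ is upper semicontinuous. By Laumon's theorem \cite{Lau88} this cone is Lagrangian, hence of dimension $\dim U$. Therefore $\{\nu\geq j\}$ has codimension at least $j$ in $U$. This locus is invariant under twisting by $\mathrm{Pic}^0(C)$, so the same bound holds on every fibre of the determinant map.
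\end{proof}

\begin{lemma}\label{smallrank}
Let $E\in M^\circ$ and $1\leq q\leq r-1$. The Higgs fields of rank at most $q$ form a closed subset of $H_E$ of dimension at most $qN$.
\end{lemma}
\begin{proof}
Let $X$ be an irreducible component of this subset. It is a cone, so it contains $0$. The coefficients $a_j$ with $j>q$ vanish on $X$. Thus the nilpotent locus in $X$ is nonempty and is cut out by
$$\sum_{j=1}^q h^0(K^j)=q^2(g-1)+1$$
equations, and $\dim X\leq \nu(E)+q^2(g-1)+1$. Since $\nu(E)+1\leq(r-1)(g-1)\leq q(r-q)(g-1)$, we obtain $\dim X\leq qr(g-1)$.
\end{proof}

Let $\mathbb{P}(E)$ be the variety of pairs $(x,\lambda)$, where $x\in C$ and $\lambda$ is a nonzero linear form on $E_x$ up to scalar. It has dimension $r$.

\begin{definition}
Let $T\subset\mathbb{P}(E)^N$ be the open set of tuples $t=(x_i,\lambda_i)_{1\leq i\leq N}$ with distinct points $x_i$. For $t\in T$ put
$$F_t:=\ker\Big(E\xrightarrow{(\lambda_i)}\bigoplus_{i=1}^N\oh_{x_i}\Big),\qquad D_t:=x_1+\dots+x_N.$$
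\end{definition}

The variety $T$ is irreducible of dimension $rN$, and the symmetric group $\mathfrak{S}_N$ acts on it without changing $F_t$. We have
\begin{equation}\label{psi}
\Hom(E,F_t\otimes K)=\{\theta\in H_E:\lambda_i\circ\theta(x_i)=0\text{ for all }i\}.
\end{equation}
By Serre duality and $\chi(F_t,E)=0$, this space has dimension $\hom(F_t,E)\geq1$.

\begin{proposition}\label{key}
Let $E\in M^\circ$. There is a dense open $\mathfrak{S}_N$-invariant subset $T^\circ\subset T$ such that for $t\in T^\circ$:\\
$(1)$ $\oh_C(2D_t)\not\cong K^r$;\\
$(2)$ $\hom(F_t,E)=1$, and the space \eqref{psi} is spanned by an injective Higgs field $\theta_t$.\\
Moreover, the union of the lines $\mathbb{C}\theta_t$ for $t\in T^\circ$ is dense in $H_E$.
\end{proposition}
\begin{proof}
The class of $2D_t$ in $\mathrm{Pic}(C)$ is not constant, so $(1)$ holds on a dense open set. Let $T_0$ be the part of this set where the dimension of \eqref{psi} takes its minimal value $h\geq1$. The spaces \eqref{psi} form a vector bundle $W\to T_0$. Its total space is irreducible of dimension $rN+h$, and it carries an action of $\mathfrak{S}_N$ and an invariant map
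$$p:W\to H_E,\qquad (t,\theta)\mapsto\theta.$$
On a dense open subset $W_0\subset W$, the rank $q\geq 1$ of $\theta$ is constant, and so is the rank of each linear map $\theta(x_i)$. By symmetry the latter does not depend on $i$. We write it as $q-c$, with $c\geq0$.

We first show that $c\leq1$. Let $J$ be the image of $\theta$ and let $\bar J$ be its saturation in $E\otimes K$. The map $J\to\bar J$ has corank $c$ at each $x_i$, so
$$cN\leq\deg\bar J-\deg J.$$
If $q<r$, the stability of $E$ gives $\deg J>qd/r$ and $\deg\bar J<qd/r+q(2g-2)$. Hence $cN<2q(g-1)<2N$. If $q=r$, then $\deg\bar J-\deg J=2N$, so $c\leq2$. Equality would force the divisor of $\det\theta\in H^0(K^r)$ to be $2D_t$, which $(1)$ excludes.

Next we bound the fibres of $p|_{W_0}$. If $(t,\theta)\in W_0$, every pair $(x_i,\lambda_i)$ belongs to
$$\Gamma_\theta:=\{(x,\lambda)\in\mathbb{P}(E):\operatorname{rk}\theta(x)=q-c,\ \lambda\circ\theta(x)=0\}.$$
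If $c=0$, then $x$ moves in a curve and $\lambda$ in a projective space of dimension $r-q-1$. If $c=1$, then $x$ lies in a finite set and $\lambda$ moves in a projective space of dimension $r-q$. In both cases $\dim\Gamma_\theta\leq r-q$. So the fibres of $p|_{W_0}$ have dimension at most $(r-q)N$, and
$$\dim p(W_0)\geq rN+h-(r-q)N=qN+h.$$
By Lemma \ref{smallrank} this is impossible for $q<r$. Therefore $q=r$. As $\dim H_E=rN+1$, we conclude that $h=1$ and that $p$ is dominant. We take for $T^\circ\subset T_0$ the open set where the generator of \eqref{psi} is injective.
\end{proof}

Note that $F_t$ is simple for $t\in T^\circ$, because $\Hom(F_t,F_t)\subset\Hom(F_t,E)=\mathbb{C}$.

\subsection{The theta divisor of a bundle}
We recall the standard description of the differential of a determinantal equation. Let $(F_s)$ and $(G_s)$ be families of bundles over a smooth base, with $\chi(F_s,G_s)=0$. Locally on the base, $R\Hom(F_s,G_s)$ is represented by a square matrix. Let $f$ be its determinant.

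\begin{lemma}\label{differential}
Suppose that $f(s)=0$. If $\hom(F_s,G_s)\geq2$, then $df(s)=0$. Otherwise let $\varphi$ span $\Hom(F_s,G_s)$ and let $\psi$ span $\Hom(G_s,F_s\otimes K)$. Up to a nonzero scalar, $df(s)$ sends a tangent vector with Kodaira--Spencer classes $\xi_F,\xi_G$ to
$$\langle\xi_G,\varphi\psi\rangle-\langle\xi_F,\psi\varphi\rangle.$$
\end{lemma}
\begin{proof}
The differential of the determinant vanishes at a matrix of corank at least two. At a matrix of corank one it is given by the induced map from the kernel to the cokernel. Here this is the obstruction map $\varphi\mapsto\xi_G\varphi-\varphi\xi_F\in\Ext^1(F_s,G_s)$. Pairing with $\psi$ by Serre duality gives the formula.
\end{proof}

Fix $E\in M^\circ$. Choose an ample line bundle $A$ on $C$ such that $F\otimes A$ is globally generated with $H^1(F\otimes A)=0$, for every $F$ in $\Quot_N(E)$ and every stable $F$ of rank $r$ and degree $d-N$. Let $S$ be the open subset of a Quot scheme which parametrizes all \emph{simple} bundles $F$ of rank $r$ and degree $d-N$ having these two properties, together with a basis of $H^0(F\otimes A)$ up to scalar.

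The scheme $S$ is smooth. It carries a universal bundle $\mathcal{F}$, whose Kodaira--Spencer map is surjective. Dually, the spaces $H^0(\End F_s\otimes K)$ form a subbundle
$$\mathcal{H}\subset T^*S.$$
Let $\widetilde{Z}\to T^\circ$ be the bundle of bases of $H^0(F_t\otimes A)$ up to scalar. It is irreducible, and $\mathfrak{S}_N$ acts on it. The classifying map $\widetilde Z\to S$ is invariant, and we denote its image by $Z$. Finally let $S_E\subset S$ be the determinantal subscheme where $\Hom(F_s,E)\neq0$.

\begin{proposition}\label{divisor}
The scheme $S_E$ is a reduced irreducible divisor. It contains $Z$ as a dense subset and is smooth along $Z$. At $s\in Z$ its conormal line is spanned by the injective Higgs field $\psi\varphi\in\mathcal{H}_s$, where $\varphi$ and $\psi$ span $\Hom(F_s,E)$ and $\Hom(E,F_s\otimes K)$.
\end{proposition}
\begin{proof}
We first show that the bundles admitting a map to $E$ of rank $k$, with $1\leq k\leq r-1$, have codimension at least two in $S$. Let $Y$ be an irreducible component of this locus. It is dominated by a smooth variety of triples $(s,I,\varphi)$, where $I\subset E$ is a subbundle of rank $k$ and $\varphi:F_s\to I$ is generically surjective. Fix a general triple, and write $F=F_s$ and $Q=E/I$.

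By generic smoothness, every tangent vector to $Y$ at $s$ lifts to a deformation of the triple. Its class $\xi\in\Ext^1(F,F)$ therefore satisfies
$$\varphi\circ\xi=\partial\eta\circ\varphi\in\Ext^1(F,I)$$
for some $\eta\in\Hom(I,Q)$, where $\partial\eta\in\Ext^1(I,I)$ is the induced deformation of $I$. The map $T_sS\to\Ext^1(F,I)$ given by $\xi\mapsto\varphi\circ\xi$ is onto, since $\varphi$ is generically surjective. Hence
$$\operatorname{codim}Y\geq\ext^1(F,I)-\hom(I,Q).$$
Put $\delta=kd-r\deg I$. Riemann--Roch gives $\chi(F,I)=-\delta$, so $\ext^1(F,I)\geq\delta+1$. It also gives
$$\hom(I,Q)=\delta-k(r-k)(g-1)+\hom(Q,I\otimes K).$$
The space $\Hom(Q,I\otimes K)$ consists of Higgs fields on $E$ of square zero, so its dimension is at most $\nu(E)$. Thus
$$\operatorname{codim}Y\geq1+k(r-k)(g-1)-\nu(E)\geq2.$$

Every component of $S_E$ has codimension at most one, so its general point admits an injective map to $E$. The scheme $\Quot_N(E)$ is irreducible, and the subsheaves $F_t$ with $t\in T^\circ$ are dense in it. Hence the points of $S$ admitting an injective map to $E$ lie in the closure of $Z$, and $S_E=\overline{Z}$ as a set.

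At $s\in Z$, Proposition \ref{key} shows that $\hom(F_s,E)=1$ and that $\varphi,\psi$ are injective. By Lemma \ref{differential}, the local equation of $S_E$ has differential $\psi\varphi\neq0$, up to scalar. This proves the remaining assertions.
\end{proof}

\begin{corollary}\label{riemann}
Theorem \ref{main2} holds.
\end{corollary}
\begin{proof}
Let $r$ and $d$ be coprime. The stable locus of $S$ is a principal bundle over $U_C(r,d-N)$ under a projective linear group, and there $S_E$ is the pullback of $\Theta_E$. The locus $\Theta_E$ is nonempty, because on each fibre of the determinant map it is the zero locus of a section of an ample line bundle \cite{DN89}. By Proposition \ref{divisor}, it is a reduced irreducible divisor, and $F_t$ is stable for general $t$. So the Abel map is defined generically and is dominant. It is generically injective since $\hom(F_t,E)=1$, hence birational. Part $(2)$ follows from Propositions \ref{key} and \ref{divisor}, as $\varphi\psi$ is proportional to $\theta_t$.
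\end{proof}

\section{The theta map as an embedding}\label{sec3}
We use the following consequence of the computation of $\mathrm{Pic}(M)$ in \cite{DN89}. For every bundle $F$ of rank $r$ and degree $d-N$, the inverse determinant of $R\Hom(F,-)$ descends to the line bundle $\Theta^n$ on $M$. It has a section $\vartheta_F$, defined up to scalar, which vanishes at a stable bundle $G$ if and only if $\Hom(F,G)\neq0$.

This construction works in families. By the seesaw theorem, locally on $S$ the sections $\vartheta_{F_s}$ can be normalized so as to give a morphism $S\to H^0(M,\Theta^n)$. For a fixed stable $G$, the function $s\mapsto\vartheta_{F_s}(G)$ is then a determinantal equation as in Lemma \ref{differential}.

\begin{proposition}\label{immersion}
The map $\tau$ is defined at every $E\in M^\circ$, and its differential at $E$ is injective.
\end{proposition}
\begin{proof}
By Proposition \ref{divisor} there is a point $s\in S\setminus S_E$. Then $\vartheta_{F_s}(E)\neq0$, so $E$ is not a base point.

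Let $0\neq\xi\in T_EM\subset H^1(\End E)=H_E^\vee$. The fields $\theta_t$ span $H_E$ by Proposition \ref{key}, so $\langle\xi,\theta_t\rangle\neq0$ for some $t\in T^\circ$. The section $\vartheta_{F_t}$ vanishes at $E$. By Lemma \ref{differential}, its derivative along $\xi$ is a nonzero multiple of $\langle\xi,\theta_t\rangle$.
\end{proof}

Since $\tau$ may have base points, injectivity alone would not give an embedding. We must also exclude that $\tau(E)$ is a limit of values of $\tau$ along an arc tending to a base point. Let $\mathbb{P}$ be the projective space of lines in $H^0(M,\Theta^n)^\vee$, let $\Gamma\subset M\times\mathbb{P}$ be the closure of the graph of $\tau$, and let $\pi:\Gamma\to\mathbb{P}$ be the projection.

\begin{proposition}\label{fibre}
For $E\in M^\circ$, the fibre $\pi^{-1}(\tau(E))$ consists of the single point $(E,\tau(E))$.
\end{proposition}
\begin{proof}
Let $(E',\tau(E))\in\Gamma$. Choose a smooth pointed curve $(\Delta,0)$ and a morphism $\Delta\to\Gamma$ which sends $0$ to this point, and sends each $z\neq0$ to a point $(E_z,\tau(E_z))$ with $E_z\in M^\circ$. After a finite base change and shrinking, the bundles $E_z$ form a family over $\Delta\setminus\{0\}$, and the map $\Delta\to\mathbb{P}$ lifts to a nowhere vanishing map $v:\Delta\to H^0(M,\Theta^n)^\vee$. We will show that $E_z$ tends to $E$.

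\smallskip
\textbf{Step I}: \emph{a family of Higgs fields.}

Let $\mathcal{D}\subset S\times\Delta$ be defined locally by
$$f(s,z):=\langle v(z),\vartheta_{F_s}\rangle=0.$$
For $z\neq0$, the function $f(\cdot,z)$ is a determinantal equation for the locus $\Hom(F_s,E_z)\neq0$. Since $v(0)$ represents $\tau(E)$, the function $f(\cdot,0)$ is an equation of $S_E$.

Let $\alpha$ be the differential of $f$ along $S$, restricted to $\mathcal{D}$. It is defined up to a unit. The open subset of $\mathcal{D}$ where $\alpha\neq0$ is smooth over $\Delta$. Its points with $z\neq0$ are dense, and at these points $\alpha$ lies in $\mathcal{H}$ by Lemma \ref{differential}. So $\alpha$ is a family of Higgs fields $\alpha_{s,z}:F_s\to F_s\otimes K$ on this open subset. Let $\mathcal{D}'$ be the smaller open subset where $\alpha_{s,z}$ is injective. By Proposition \ref{divisor}, $\mathcal{D}'$ contains $Z\times\{0\}$ as a dense subset of its fibre over $0$.

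\smallskip
\textbf{Step II}: \emph{a limit of the bundles $E_z$.}

Let $(s,z)\in\mathcal{D}'$ with $z\neq0$. By Lemma \ref{differential}, we have $\hom(F_s,E_z)=1$, and $\alpha_{s,z}$ factors as
$$F_s\to E_z\to F_s\otimes K.$$
Both maps are injective because $\alpha_{s,z}$ is. The second one is unique up to scalar. Its image is a subsheaf $G_{s,z}\subset F_s\otimes K$ of colength $N$, satisfying $G_{s,z}\cong E_z$ and
\begin{equation}\label{closed}
\alpha_{s,z}(F_s)\subset G_{s,z},\qquad\det G_{s,z}\cong L.
\end{equation}
By cohomology and base change, these subsheaves define a section, over $\{z\neq0\}$, of the relative Quot scheme of length $N$ quotients of $\mathcal{F}\otimes K$. This scheme is projective over the smooth scheme $\mathcal{D}'$, so the section extends outside a subset of codimension two. In particular $G_{s,0}$ is defined for $s$ in a dense open subset of $S_E$. The conditions \eqref{closed} are closed, so they continue to hold for $z=0$.

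\smallskip
\textbf{Step III}: \emph{the limit is $E$.}

Let $\widetilde{Z}_1\subset\widetilde{Z}$ be the preimage of that open subset. It is irreducible and $\mathfrak{S}_N$-invariant. Consider a point of $\widetilde{Z}_1$ lying over $t\in T^\circ$ and $s\in Z$. Write $F=F_t=F_s$ and $G=G_{s,0}$, and let $\varphi:F\to E$ and $\psi:E\to F\otimes K$ be as in Proposition \ref{divisor}. Since $\alpha_{s,0}$ is proportional to $\psi\varphi$, the inclusion in \eqref{closed} shows that $\psi$ induces a map
$$\bar\psi:\ E/F=\bigoplus_{i=1}^N\oh_{x_i}\longrightarrow(F\otimes K)/G.$$
For each $i$, the vanishing of $\bar\psi$ on $\oh_{x_i}$ defines a closed subset of $\widetilde{Z}_1$. The subsheaf $G$ depends only on $s$, so $\mathfrak{S}_N$ permutes these subsets transitively. At a general point of $\widetilde Z_1$, therefore, $\bar\psi$ vanishes on all summands or on none.

Suppose it vanishes on none. Then $\bar\psi$ is injective, because the $x_i$ are distinct. Both sides have length $N$, so it is an isomorphism. Taking determinants, we get
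$$L\cong\det G\cong\det F\otimes K^r(-D_t)\cong L\otimes K^r(-2D_t).$$
This contradicts Proposition \ref{key}$(1)$.

So $\bar\psi=0$, that is, $\psi(E)\subset G$. The two sheaves have the same rank and degree, and hence $G\cong E$. In particular the bundles $G_{s',z}$ are stable for $(s',z)$ near $(s,0)$, and they define a morphism from a neighbourhood of $(s,0)$ in $\mathcal{D}'$ to $M$. This morphism agrees with $(s',z)\mapsto E_z$ on the dense subset $\{z\neq0\}$. Since $M$ is separated, $E'=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part $(1)$ is Lemma \ref{codim}, and part $(3)$ follows from Proposition \ref{fibre}. For $(2)$, Proposition \ref{immersion} lets us regard $M^\circ$ as an open subset of $\Gamma$. Put $V=\mathbb{P}\setminus\pi(\Gamma\setminus M^\circ)$, which is open since $\pi$ is proper. Proposition \ref{fibre} shows that $\pi^{-1}(V)=M^\circ$ and that $\pi$ is injective on this set. Thus $\tau:M^\circ\to V$ is proper and injective, and it has injective differential by Proposition \ref{immersion}. It is therefore a closed embedding, with image $\pi(\Gamma)\cap V$.
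\end{proof}

\section{Further questions: bundles with many nilpotent Higgs fields}\label{sec4}
Section \ref{sec3} uses the hypothesis $E\in M^\circ$ only through the description of $\Theta_E$ in Section \ref{sec2}. That description does not hold for every stable bundle.

\begin{ex}\label{example}
Let $r\geq3$ and $d=-1$. By \cite{BGN97}, a stable bundle of rank $r$ and degree $1$ with $k$ independent sections exists if $r\leq1+(r-k)g$. This holds for $k=2$, so there is a stable $E$ of degree $-1$ with $\hom(E,\oh_C)\geq2$. By stability, two independent sections of $E^\vee$ cannot lie in a line subbundle. They therefore give a generically surjective map $E\to\oh_C^{\oplus2}$.

Let $F\subset E$ be any subsheaf of colength $N$. Then $\chi(F,\oh_C)=1$ and $\hom(F,\oh_C)\geq2$, so $\Ext^1(F,\oh_C)\neq0$. The map $\Ext^1(F,E)\to\Ext^1(F,\oh_C)^{\oplus2}$ is onto, and hence
$$\hom(F,E)=\ext^1(F,E)\geq2.$$
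So every fibre of the Abel map has positive dimension, and Theorem \ref{main2}$(1)$ fails for $E$ and for its twists by line bundles. The determinantal locus $\{h^0(E^\vee)\geq2\}$ has codimension at most $2(N+1)$. Thus a codimension bound for Theorem \ref{main2} that is valid in all degrees cannot have a larger order of growth than $r(g-1)$.
\end{ex}

The example does not show that such a bundle is a base point, or that the theta map fails to be an embedding there. It shows that if $\Theta_E$ is a divisor, then its general point maps to $E$ with a nonzero kernel. The following question is left open.

\begin{quest}
Let $r$ and $d$ be coprime and let $E\in M\setminus M^\circ$. Is $\Theta_E$ always a divisor? If so, can $E$ be recovered from the conormal variety of $\Theta_E$ when the general conormal vector is not injective?
\end{quest}

\end{document}
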